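\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\cS}{{\mathcal S}}
\begin{document}

\title{The braided Ptolemy-Thompson group $T^*$ satisfies an almost cubic
isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The braided Ptolemy-Thompson group $T^*$ is a finitely presented mapping class
group of an infinite planar surface, and it contains all the braid groups.
Funar and Kapoudjian proved that it is asynchronously combable, which bounds
its Dehn function by an exponential. We prove that this function is
$O(n^3\log^2 n)$. The main step is an isoperimetric inequality for braids
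which is independent of the number of strands: a trivial word of length $\ell$
in the band generators has area at most $\ell^3$. The proof consists in
compressing the surface traced by the word.
\end{abstract}

{\small\setlength{\parskip}{0pt}\tableofcontents}

\section{Introduction}
\subsection{Statements and results}

The Dehn function of a finitely presented group counts the relations needed to
reduce a trivial word to the empty word. For Thompson's group $F$ it is
quadratic, by a theorem of Guba (\cite{Gu}), and Migliorini (\cite{Mi})
deduced the same for $T$. For $V$, Lorrain (\cite{Lo}) recently obtained the
upper bound $n^6$.

Funar and Kapoudjian introduced in \cite{FK1} two extensions $T^*$ and
$T^\sharp$ of $T$ by the infinite braid group, and showed that they are
finitely presented. Genevois, Lonjou and Urech (\cite{GLU}) later proved that
they are of type $F_\infty$. In \cite{FK2}, Funar and Kapoudjian constructed an
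asynchronous combing of $T^*$. Such a combing yields an exponential
isoperimetric inequality (\cite{Br}), and we know of no better bound in the
literature, although the expectation stated in \cite{FK1} is that the Dehn
function should be quadratic. Our main result is the following.

\begin{theorem}\label{main}
The Dehn functions of $T^*$ and $T^\sharp$ are $O(n^3\log^2 n)$.
\end{theorem}

Both groups contain $\Z^2$, so their Dehn functions are at least quadratic. We
do not reach the quadratic upper bound, which remains open.

Each braid group $B_N$ is automatic and so has an at most quadratic Dehn
function (\cite{E}; see \cite{HKN,De} for explicit lower bounds). However, a
word of length $n$ in $T^*$ may braid about $n$ punctures, and what matters is
how the constant depends on $N$. The right presentation for this purpose is
that of Birman, Ko and Lee (\cite{BKL}). It has a \emph{band generator}
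$\sigma_{ij}=\sigma_{ji}$ for each pair of vertices of a convex $N$-gon, and
the relations
\begin{align}
\sigma_{ij}\sigma_{kl}&=\sigma_{kl}\sigma_{ij}
 &&\text{if the chords $ij$ and $kl$ are disjoint,}\label{comm}\\
\sigma_{ij}\sigma_{jk}&=\sigma_{jk}\sigma_{ik}=\sigma_{ik}\sigma_{ij}
 &&\text{if $i<j<k$.}\label{tri}
\end{align}
An equality between any two of the products in (\ref{tri}) counts as one
relation.

\begin{theorem}\label{braid}
A word of length $\ell$ in the band generators and their inverses which is
trivial in $B_N$ has area at most $\min(N\ell^2,\ell^3)$.
\end{theorem}

The same point of view shows that trivial words can be simplified without ever
being lengthened.

\begin{theorem}\label{monotone}
Such a word can be reduced to the empty word by repeatedly replacing two
consecutive letters by a word of length at most two which represents the same
braid.
\end{theorem}

The usual argument with greedy normal forms fills a loop in $B_N$ by
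$O(\ell^2)$ triangles, each of which may need on the order of $N^2$ relations.
We do not use a combing. Instead we view a trivial word as a surface of Euler
characteristic $-\ell$ in the product of a holed disc and a circle. The loop
theorem provides a compression, and the compressed surface defines a new word.
As the two surfaces are disjoint, the two words differ at each instant by a
single simple element, and one passes from one to the other with $O(N\ell)$
relations. To return to $T^*$, we put coordinates on the group in which a flip
is a bounded word in the band generators, and we realize each band relation at
a polylogarithmic cost.

Several ingredients are classical. Surfaces attached to band words and their
level foliations go back to Bennequin (\cite{Be}) and Birman and Menasco
(\cite{BM}), and sequences of disjoint spanning surfaces to Scharlemann and
Thompson (\cite{ST}). The relation between arc systems and simple elements is
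close to the work of Ito and Wiest (\cite{IW}). Section \ref{sorted} is a
sorting argument of the kind used by Adin and Roichman (\cite{AR}), and the
dictionary between flips and tree rotations is that of \cite{STT}. Theorem
\ref{monotone}, which is reminiscent of Dynnikov's theorem on the unknot
(\cite{Dy}), is proved by a peak reduction in the style of Whitehead.

\subsection{The group $T^*$ and marked rigid structures}

We recall the setting of \cite{FK1,FK2}. Let $D$ be a closed regular
neighborhood of the infinite trivalent tree in the plane, and let $D^*$ be $D$
with a puncture on each edge. A \emph{rigid structure} is an isotopy class of
families of disjoint proper arcs, one through each puncture, which cut $D$
into hexagons. The segments transverse to the edges form the canonical one. We
only consider structures which are canonical outside a compact set. A
structure is \emph{marked} if one of its arcs is chosen and oriented.

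The group $T^*$ consists of the orientation-preserving mapping classes of
$D^*$ which send the canonical structure to a rigid structure. It acts simply
transitively on marked rigid structures, since a mapping class can be built
hexagon by hexagon from the marked arc. We identify $T^*$ with the set of
marked rigid structures.

Collapsing each boundary component of $D$ to a point turns hexagons into
triangles. A marked rigid structure then becomes a \emph{marked tessellation},
equal to the Farey tessellation outside a finite polygon. The group $T$ acts
simply transitively on these. We use the following facts from \cite{FK1}.
\begin{itemize}
\item The kernel of $T^*\to T$ is the increasing union of the braid groups of
the compact subdiscs of $D^*$.
\item The group $T^*$ is finitely presented, with two generators $\alpha$ and
$\beta$. Right multiplication by $\alpha^{\pm1}$ flips the marked arc inside
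the two adjacent hexagons. Right multiplication by $\beta^{\pm1}$ moves the
marking to another side of one of these hexagons.
\end{itemize}
The group $T^\sharp$ is defined in the same way, with one puncture inside each
hexagon and none on the arcs. It is finitely presented, and is also generated
by moves supported in the two hexagons adjacent to the marked arc.

\subsection{Preliminaries on Dehn functions}

Given a presentation, the \emph{area} of a trivial word, or of a loop in the
Cayley graph, is the least number of conjugates of relators and their inverses
whose product is freely equal to it. The Dehn function sends $n$ to the
largest area of a trivial word of length at most $n$. For a finite
presentation, loops of bounded length have bounded area. The only external
estimate that we need is the following.

\begin{theorem}[Migliorini \cite{Mi}]\label{mig}
The Dehn function of $T$ is $O(n^2)$.
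\end{theorem}

The implicit constants below depend only on the finite presentations chosen
for $T$, $T^*$ and $T^\sharp$.

\section{The braid groups satisfy a uniform isoperimetric inequality}

\subsection{Ray systems and band generators}\label{rays}

Let $p_1,\dots,p_N$ be points placed counterclockwise on a circle concentric
with the unit disc and inside it. Let $S$ be the closed unit disc minus small
open discs around the $p_i$, called \emph{holes}. Let $J_i$ be a small
interval of the outer boundary around the point nearest to $p_i$.

\begin{definition}
A \emph{ray system} is a family of $N$ disjoint proper arcs of $S$, of which
the $i$-th joins a point of $J_i$, its \emph{foot}, to a hole, each hole being
reached once. It is considered up to isotopies in which the ends may slide in
the $J_i$ and around the holes. The \emph{positive side} of a ray is the one
which lies counterclockwise from its foot.
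\end{definition}

After collapsing the holes to punctures, $B_N$ acts on ray systems. The action
is simply transitive, because $S$ cut along a ray system is a disc. Let $X_0$
be the radial system. We identify $g\in B_N$ with $g(X_0)$, and compose maps
from right to left.

The generator $\sigma_{ij}$ is the counterclockwise half twist along the chord
$p_ip_j$. Thus $X\sigma_{ij}$ is the image of $X$ under the half twist along
the unique arc which avoids $X$ and joins the holes at the ends of its rays
$i$ and $j$.

A partition of $\{1,\dots,N\}$ is \emph{noncrossing} if its blocks span
disjoint convex polygons. The corresponding \emph{simple element} rotates each
polygon one step counterclockwise. It is the product, over the blocks
$i_1<\dots<i_k$, of the elements
$\sigma_{i_1i_2}\sigma_{i_2i_3}\cdots\sigma_{i_{k-1}i_k}$. A simple element is
determined by its permutation, and all positive words representing it have the
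same length, which is less than $N$. Besides the presentation, we take from
\cite[Section 3]{BKL} the following fact, which holds because the simple
elements are the divisors of $\sigma_{12}\sigma_{23}\cdots\sigma_{N-1,N}$:
\begin{quote}
$(*)$\quad If a positive word represents a simple element, then so does every
block of consecutive letters in it.
\end{quote}

\begin{lemma}\label{disjoint}
Suppose that $X$ and $Y$ have disjoint representatives in which each foot of
$Y$ is on the positive side of the corresponding foot of $X$. Then $X^{-1}Y$
is simple.
\end{lemma}
\begin{proof}
We may assume that $X=X_0$. On the boundary of the disc obtained by cutting
$S$ along $X_0$, the feet of $Y$ alternate with the holes. The system $Y$ is
determined by a noncrossing perfect matching of these $2N$ places. Hence the
number of possible $Y$ is at most the Catalan number
$\frac1{N+1}\binom{2N}{N}$.

Every simple element is a possible $Y$. Indeed, its $i$-th ray runs along the
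positive side of the $i$-th radial ray, and then along a side of its polygon
to the next hole of the block. The number of noncrossing partitions is the
same Catalan number, so there are no other possibilities.
\end{proof}

Let $Z\subset S$ be a co-oriented compact proper $1$-manifold with one
endpoint in each $J_i$ and one on each hole, and no others. Suppose that the
co-orientation points counterclockwise in each $J_i$. Then no arc of $Z$ joins
two of the $J_i$, so $Z$ consists of a ray system $X$ and some closed curves.
Each closed curve bounds a disc in $S-X$.

Let $\gamma$ be an arc which meets $Z$ only at its ends, and meets it on the
same side at both. \emph{Surgery} along $\gamma$ replaces two small segments
of $Z$ at the ends of $\gamma$ by two parallel copies of $\gamma$. The result
is a $1$-manifold of the same kind. Call its ray system $X'$.

\begin{lemma}\label{surgery}
If $\gamma$ joins two distinct rays $i$ and $j$, then $X'=X\sigma_{ij}$ when
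it meets them on the positive side, and $X'=X\sigma_{ij}^{-1}$ otherwise. In
all other cases $X'=X$.
\end{lemma}
\begin{proof}
In the first case $X'$ can be pushed off $X$ to the side on which $\gamma$
lies. By Lemma \ref{disjoint}, $X^{-1}X'$ (respectively $X'^{-1}X$) is simple.
Its permutation is $(i\,j)$, so it equals $\sigma_{ij}$.

If $\gamma$ joins a ray to a closed curve, the surgery pushes the ray across
the disc bounded by this curve, and $X'=X$. If $\gamma$ joins a ray to itself,
a closed curve splits off, and this is the reverse of the previous case.
Otherwise the rays are not touched.
\end{proof}

\subsection{Normal forms for simple elements}\label{sorted}

Call a positive word $\sigma_{i_1j_1}\cdots\sigma_{i_rj_r}$ \emph{sorted} if
$i_1<\dots<i_r$ and $i_k<j_k$ for all $k$. A sorted word is determined by its
permutation: $i_1$ is the least point moved, $j_1$ is its image, and so on.

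\begin{lemma}\label{sort}
Each simple element $u$ is represented by a unique sorted word $\overline u$.
Let $x$ be a band generator. If $xu$ is simple, then at most $2N$ relations
transform $x\,\overline u$ into $\overline{xu}$. If $ux$ is simple, the same
holds for $\overline u\,x$ and $\overline{ux}$.
\end{lemma}
\begin{proof}
Let $xy$ be two consecutive letters of a positive word for a simple element.
By $(*)$ their product is simple. Looking at its permutation, we see that $xy$
is one of the products occurring in (\ref{comm}) or (\ref{tri}). So one
relation rewrites $xy$ as $y'x$, and one relation rewrites it as $yx'$, for
suitable band generators $x'$ and $y'$.

Suppose that $u$ has a sorted word and that $xu$ is simple. We move the extra
letter to the right. Let it currently be $x=\sigma_{ab}$ with $a<b$, and let
the next letter be $y=\sigma_{ij}$ with $i<j$. Inductively, the part already
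passed is sorted and its lower indices are less than $a$ and $i$.
\begin{itemize}
\item If $a<i$, or there is no next letter, the word is sorted.
\item If $i<a$, rewrite $xy$ as $y'x$. The transposition of $y'$ is that of
$y$ conjugated by $(a\,b)$, so its lower index is still $i$.
\item If $i=a$, then $j\ne b$. By (\ref{tri}), rewrite $xy$ as
$y'\sigma_{bj}$, where $y'$ has lower index $a$. The extra letter becomes
$\sigma_{bj}$, and both its indices exceed $a$.
\end{itemize}
This sorts $x\,\overline u$ with fewer than $N$ relations. By induction on the
length and $(*)$, it also proves that sorted words exist.

Given $\overline u\,x$, first bring the extra letter to the front, leaving the
letters of $\overline u$ unchanged. This takes fewer than $N$ relations, and
we conclude as before.
\end{proof}

\subsection{Words and spanning surfaces}

Set $M=S\times S^1$, and call the surfaces $S\times\{t\}$ \emph{levels}.

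\begin{definition}
A \emph{spanning surface} is a compact, co-oriented, properly embedded smooth
surface $\Sigma\subset M$ without closed components, whose boundary is
transverse to the levels. We require that $\partial\Sigma$ meet each level in
one point on each hole and one point in each $J_i$, and nowhere else, and that
the co-orientation point counterclockwise in each $J_i$.
\end{definition}

After a small perturbation, the projection $\Sigma\to S^1$ is a Morse function
with distinct critical values, and we always assume this. Each regular level
$t$ then determines a ray system $X_t$. At a local extremum a closed curve
appears or disappears, and at a saddle the level set undergoes a surgery. Call
a saddle \emph{essential} if it involves two distinct rays.

By Lemma \ref{surgery}, $X_t$ changes only at essential saddles, and there it
is multiplied by a letter $\sigma_{ij}^{\pm1}$. Going once around $S^1$ we
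read a trivial word $w(\Sigma)$, defined up to cyclic permutation.

\begin{lemma}\label{euler}
Every spanning surface satisfies $|w(\Sigma)|\le-\chi(\Sigma)$. Every trivial
word $w$ is the word of a spanning surface with $-\chi(\Sigma)=|w|$.
\end{lemma}
\begin{proof}
Since $\partial\Sigma$ is transverse to the levels, $\chi(\Sigma)$ is the
number of local extrema minus the number of saddles. For the first claim we
must therefore show that there are at least as many inessential saddles as
extrema.

Form a graph whose edges are the maximal annuli swept out by regular closed
level curves. Its vertices are the extrema (of valence $1$), the saddles
involving only closed curves (of valence $3$), and the saddles at which a
closed curve joins or leaves a ray (of valence $1$). Let $c$, $s$ and $r$ be
the numbers of vertices of these three kinds in one component. The Euler
characteristic of this component is $(c+r-s)/2\le1$. Moreover $r\ge1$, because
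$\Sigma$ has no closed component. Hence $c\le s+2-r\le s+r$, as required.

Conversely, a trivial word defines a closed path of ray systems. By Lemma
\ref{surgery} each step is a surgery. Stack the traces of these surgeries, and
close up by an isotopy back to the initial representative. The resulting
spanning surface has $|w|$ saddles and no extrema.
\end{proof}

\subsection{Simplifying surfaces by compression}

Two spanning surfaces are \emph{adjacent} if they are disjoint and one of them
is on the positive side of the other in every annulus $J_i\times S^1$.

\begin{lemma}\label{compress}
If $\chi(\Sigma)<0$, then $\Sigma$ is adjacent to a spanning surface $\Sigma'$
with $\chi(\Sigma')\ge\chi(\Sigma)+2$.
\end{lemma}
\begin{proof}
Let $\Sigma_0$ be a component of negative Euler characteristic. It has
nonempty boundary, so $\pi_1(\Sigma_0)$ is free and nonabelian. It contains a
ray, hence a boundary circle lying in some $J_i\times S^1$. This circle is
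nontrivial and central in $\pi_1(M)=\pi_1(S)\times\Z$. As $\pi_1(\Sigma_0)$
has trivial center, the map $\pi_1(\Sigma_0)\to\pi_1(M)$ is not injective.

The loop theorem for two-sided surfaces (\cite[Chapter 6]{He}) gives an
embedded disc $E$ in the interior of $M$ with $E\cap\Sigma_0=\partial E$, such
that $\partial E$ bounds no disc in $\Sigma_0$. Make $E$ transverse to the
other components of $\Sigma$. Remove by disc exchanges the intersection
circles which bound discs in $\Sigma$, and then pass to an innermost subdisc.
We obtain $E\cap\Sigma=\partial E$, with $\partial E$ still bounding no disc
in $\Sigma$.

Push all of $\Sigma$ slightly to the side on which $E$ abuts it, and compress
this parallel copy along the part of $E$ which it cuts off. The result is
disjoint from $\Sigma$, and its Euler characteristic is $\chi(\Sigma)+2$. It
has no sphere component, because $\partial E$ bounds no disc and $\Sigma$ has
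no torus component. Deleting the closed components therefore does not decrease
$\chi$. A small perturbation gives $\Sigma'$.
\end{proof}

The disc $E$ may cross the levels a very large number of times. This does not
affect the next estimate.

\begin{lemma}\label{ladder}
If $w$ and $w'$ are the words of two adjacent spanning surfaces, then
\[ |\Area(w)-\Area(w')|\le 2N(|w|+|w'|). \]
\end{lemma}
\begin{proof}
Assume that the second surface is on the positive side of the first and, after
a small perturbation, that they have no common critical value. Let $X_t$ and
$X'_t$ be their ray systems. By Lemma \ref{disjoint}, $u_t=X_t^{-1}X'_t$ is
simple for every $t$ which is regular for both.

When $t$ passes a letter $x$ of $w$, the element $u_t$ changes from $u_-$ to
$u_+$, where $xu_+=u_-$. When it passes a letter $x'$ of $w'$, we have
$u_-x'=u_+$. In each case one of the simple elements $u_\pm$ is the product of
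the other with a band generator. By Lemma \ref{sort}, the relation written
with sorted words has area at most $2N$. Taking $t=0$ regular and putting
these $|w|+|w'|$ diagrams side by side, we obtain a diagram for
$w\,\overline{u_0}=\overline{u_0}\,w'$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{braid}]
Let $w$ be trivial, of length $\ell$. Its exponent sum is zero, so $\ell$ is
even. Start from the surface given by Lemma \ref{euler} and apply Lemma
\ref{compress} as long as $\chi<0$. We get a sequence of spanning surfaces,
each adjacent to the next, of which the $k$-th has $-\chi\le\ell-2k$. By Lemma
\ref{euler} the $k$-th word has length at most $\ell-2k$, and the last word is
empty. Lemma \ref{ladder} gives
\[ \Area(w)\le 2N\sum_{k=0}^{\ell/2-1}(2\ell-4k-2)=N\ell^2 . \]

Let $I$ be the set of indices occurring in $w$. An index occurring in only one
letter would be moved by the permutation of $w$, so $|I|\le\ell$. The
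$\sigma_{ij}$ with $i,j\in I$ are the band generators of the braid group of a
neighborhood of the polygon spanned by $I$. This group injects into $B_N$, and
its relations are among those of $B_N$. Applying the first bound to it gives
$\Area(w)\le\ell^3$.
\end{proof}

\subsection{Complements on monotone simplification}

This subsection is not needed for Theorem \ref{main}. Let $\Lambda$ be a union
of $N$ disjoint arcs with ends on the outer boundary, of which the $i$-th cuts
off a neighborhood of $J_i$, the $i$-th radial ray and its hole. Let $e(X)$ be
the least number of intersections of $X$ with $\Lambda$. A representative
realizes $e(X)$ if and only if it forms no bigon with $\Lambda$. We have
$e(X)=0$ only for $X=X_0$.

\begin{lemma}\label{wall}
Let $X$ be drawn without bigons, and let $Y=X\sigma_{ij}^{\pm1}$. If
$e(Y)\le e(X)$, then $Y$ is obtained by surgery along an arc disjoint from
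$\Lambda$. If $e(Y)<e(X)$, then it is also obtained by surgery along a subarc
of $\Lambda$.
\end{lemma}
\begin{proof}
Among the surgery arcs producing $Y$, choose $\gamma$ with
$|\gamma\cap\Lambda|$ minimal. If the result of the surgery has no bigon with
$\Lambda$, then $e(Y)=e(X)+2|\gamma\cap\Lambda|$ and both claims hold.

Otherwise take an innermost bigon, and consider its side on $Y$. This side is
not contained in $X$, which has no bigon. Nor is it a proper part of a copy of
$\gamma$, possibly continued at one end along $X$: we could then push $\gamma$
across the bigon, sliding its end if necessary, and reduce
$|\gamma\cap\Lambda|$. So it contains a whole copy of $\gamma$. Then $\gamma$
misses $\Lambda$, and it slides across the bigon onto a subarc of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monotone}]
A nonempty trivial word is a closed path of ray systems based at $X_0$. Let
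$X$ be its first vertex at which $e$ is maximal, so that $e(X)>0$. Let $Y$ and
$Y'$ be the preceding and following vertices. Draw $X$ without bigons. By
Lemma \ref{wall}, $Y$ comes from surgery along an arc $\gamma\subset\Lambda$,
and $Y'$ from surgery along an arc $\gamma'$ disjoint from $\Lambda$.

These arcs are disjoint, so we can do both surgeries. The result meets
$\Lambda$ in $e(X)-2$ points, and its ray system $X'$ has $e(X')<e(X)$. By
Lemma \ref{surgery}, $X'$ differs from each of $Y$ and $Y'$ by at most one
letter. Replace the path $Y,X,Y'$ by $Y,X',Y'$, omitting repetitions. This
lowers either the maximum of $e$ or the number of vertices attaining it. The
process therefore ends with the empty word.
\end{proof}

\section{Filling loops in the braided Thompson group}

\subsection{Coordinates on a rooted polygon}

A \emph{polygon} of a tessellation is a finite union of triangles whose dual
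graph is connected. Let $P$ be a polygon with $N$ triangles and a chosen side,
the \emph{root}. Its $N$ vertices not on the root are its \emph{keys}, which
we number counterclockwise.

In any triangulation of $P$, each triangle has a \emph{base}, namely the side
which is the root or faces it. We assign to the triangle the key opposite its
base. This is a bijection from triangles to keys. It makes the dual tree a
binary search tree, drawn with the root at the top, and flips are rotations of
this tree. A subpolygon is always rooted at the base of its highest triangle.
Its keys are then the keys of its triangles. A \emph{marked triangulation} of
$P$ is a triangulation with an oriented side or diagonal.

Now let $r$ be a marked rigid structure, and let $P$ be a rooted polygon of
its tessellation containing the marked edge. Let $D_P$ be the union of the
hexagons of $P$ and of a thin collar beyond the root arc. This is a disc whose
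interior contains $N$ punctures, one on each base. Denote its braid group by
$B(D_P)$.

Let $r'$ be any structure obtained from $r$ by changing the arcs interior to
$P$ and choosing a marking in $P$. It defines a marked triangulation $m(r')$.
In each of its hexagons in $P$, draw an arc from the boundary side
corresponding to the key to the puncture on the base. These arcs form a ray
system $X(r')$ of $D_P$, with the boundary segments of the keys in the role of
the $J_i$. The operation $X\mapsto X\sigma_{ij}$ makes sense in $D_P$, by its
description in Section \ref{rays}.

\begin{definition}
Let $\cS(r,P)$ be the set of marked structures $b(r')$, with $r'$ as above and
$b\in B(D_P)$. The \emph{coordinates} of $b(r')$ are
$\bigl(m(r'),\,b(X(r'))\bigr)$.
\end{definition}

\begin{lemma}\label{coord}
\begin{enumerate}
\item The coordinates define a bijection from $\cS(r,P)$ onto the set of pairs
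$(m,X)$ made of a marked triangulation of $P$ and a ray system of $D_P$.
\item Let $r_1\in\cS(r,P)$ have coordinates $(m,X)$. Let $Q$ be a subpolygon
of $m$ containing the marked edge, and let $X_Q$ be the ray system of $r_1$ in
$D_Q$. Then $\cS(r_1,Q)\subset\cS(r,P)$. If $v$ is a band word on the keys of
$Q$, the structure with $Q$-coordinates $(m',X_Qv)$ has $P$-coordinates
$(m',Xv)$, where $m'$ is extended by $m$ outside $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every marked triangulation is some $m(r')$. If $m(r')=m(r'')$, then
$r''=b(r')$ for a braid $b$ supported in the hexagons of $P$, and
$X(r'')=b(X(r'))$. The group $B(D_P)$ acts freely on marked structures and
simply transitively on ray systems. This gives the first claim.

For the second, by equivariance we may assume that $r_1$ is one of the $r'$.
Choose the collar for $Q$ so thin that $D_Q\subset D_P$ and that the interior
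of $D_Q$ misses the rays of the hexagons outside $Q$. Changing the arcs
interior to $Q$, or applying a braid of $D_Q$, leaves those rays untouched. So
the ray system in $D_P$ is always the union of the ray system in $D_Q$ and of
these fixed rays. Finally, if $i$ and $j$ are keys of $Q$, the arc which
defines multiplication by $\sigma_{ij}$ in $D_Q$ misses the fixed rays, and so
it also defines it in $D_P$.
\end{proof}

\subsection{Horizontal and vertical edges}

Call a subpolygon \emph{small} if it has at most five triangles. A marked
triangulation \emph{sees} a set $I$ of keys if some small subpolygon contains
the marked edge and the triangles whose keys are in $I$.

\begin{definition}
The graph $\Gamma(r,P)$ has vertex set $\cS(r,P)$ and two kinds of edges.
\begin{itemize}
\item A \emph{horizontal} edge joins $(m,X)$ to $(m',X)$ if $m$ and $m'$ agree
outside a small subpolygon which contains both marked edges.
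\item A \emph{vertical} edge, labeled $\sigma_{ij}$, joins $(m,X)$ to
$(m,X\sigma_{ij})$ if $m$ sees $\{i,j\}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{local}
There is a constant $C$, independent of $r$ and $P$, with the following
properties. The ends of an edge of $\Gamma(r,P)$ are at distance at most $C$
in $T^*$. Two vertices which differ by a generator of $T^*$ supported in $P$
are joined by a path of length at most $C$ in $\Gamma(r,P)$.
\end{lemma}
\begin{proof}
By Lemma \ref{coord}, an edge issuing from $r_1$ can be described in the
coordinates of a small rooted polygon $Q$ containing the marked edge. Up to
the action of $T^*$ there are finitely many pairs $(r_1,Q)$, and finitely many
edges for each. This proves the first claim.

A generator is supported in a polygon $Q$ with one or two triangles. So it
changes $(m,X)$ into $(m',X)$ or $(m',X\sigma_{ij}^c)$, where $i,j$ are the
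keys of $Q$. The same finiteness bounds $|c|$. The two vertices are joined by
one horizontal edge and at most $|c|$ vertical ones.
\end{proof}

Replacing each edge by a geodesic of the Cayley graph of $T^*$, we can speak
of the area of a loop in $\Gamma(r,P)$. Loops of bounded length have bounded
area.

\begin{lemma}\label{horizontal}
A loop made of $k$ horizontal edges has area $O(k^2)$.
\end{lemma}
\begin{proof}
Project the loop to $T$, and join consecutive vertices by paths of bounded
length. By Theorem \ref{mig}, the resulting loop bounds a diagram with
$O(k^2)$ cells. Its edges are finitely many flips and changes of marking, so
they are all supported in some polygon $P'\supset P$. Root $P'$ at the root of
$P$ or at a side beyond it. By Lemma \ref{coord}, our loop is still horizontal
in the coordinates of $P'$, with some constant ray system $X$.

Lift each vertex $m$ of the diagram to $(m,X)$. Every edge lifts to a
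horizontal edge. This decomposes our loop into $O(k^2)$ loops of bounded
length.
\end{proof}

\subsection{Transfers which keep two keys in sight}

We regard a horizontal path as a path of marked triangulations, which can be
followed with any fixed $X$.

\begin{lemma}\label{transfer}
Let $Q$ be a rooted polygon with $q$ triangles, and let $I$ be a set of at
most two keys. Any two marked triangulations of $Q$ which see $I$ are joined
by a horizontal path of length $O(q)$, all of whose vertices see $I$.
\end{lemma}
\begin{proof}
We join each of them to a marked triangulation depending only on $I$. Note
that any subpolygon can be retriangulated so that a prescribed set of its keys
forms a subtree at its top: insert those keys first when building the search
tree.

Do this for $I$ in a small subpolygon containing $I$ and the marked edge, and
mark the root of this subpolygon. As long as there is a triangle above the
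marked edge, repeat the operation in the subpolygon formed by this triangle
and those of $I$. Each step lowers the depth of the marked edge by one. After
at most $q$ steps the root of $Q$ is marked and $I$ is at the top. One more
step puts the marking and the triangles of $I$ in a fixed position.

The other triangles form at most three subtrees, whose sets of keys depend
only on $I$. We turn each of them into a left comb, by the usual tree-to-vine
procedure (compare \cite{SW}). First rotate right at its top node until this
node has no left child. Then, as long as the top node has a right child $z$,
rotate right at $z$ if $z$ has a left child, and rotate left at the top node
otherwise.

In the first phase each step lengthens the right spine. In the second, the
left subtree of the top node remains a left comb, and each step either brings
a new node onto the right spine or moves a node from that spine to the comb.
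So the number of steps is linear in the size of the subtree. Each rotation
takes place within three nodes connected to the top of the subtree. Together
with the triangles of $I$, they form a small subpolygon containing the marked
edge.
\end{proof}

\subsection{Rewriting band words as paths in $T^*$}

Fix $P$, with $N\ge2$ triangles. Let $m_*$ be a triangulation whose tree has
depth at most $\log_2N$, marked at the root. For a nonempty set $I$ of at most
four keys, let $Q_I$ be the subpolygon of $m_*$ formed by the triangles of $I$
and their ancestors. It has $O(\log N)$ triangles.

Let $m_I$ be obtained from $m_*$ by retriangulating $Q_I$ with $I$ at the top.
It sees every pair of keys in $I$. By Lemma \ref{transfer}, applied to $Q_I$
and the empty set, there is a horizontal path $\pi_I$ from $m_*$ to $m_I$
whose length is linear in the number of triangles of $Q_I$.

\begin{definition}
The \emph{standard path} from $(m_*,X)$ to $(m_*,X\sigma_{ij})$ follows
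$\pi_{\{i,j\}}$, then the vertical edge labeled $\sigma_{ij}$, and then
$\pi_{\{i,j\}}$ backwards. The standard path of a band word is the
concatenation of those of its letters, reversed for inverse letters.
\end{definition}

\begin{lemma}\label{standard}
Let $Q\supset Q_{\{i,j\}}$ be a subpolygon of $m_*$ with $q$ triangles. Let
$m$ be a marked triangulation of $Q$ which sees $\{i,j\}$, extended by $m_*$
outside $Q$. Let $\pi$ be a horizontal path of length $O(q)$ from $m_*$ to
$m$. Consider the path made of $\pi$, the vertical edge $\sigma_{ij}$ at $m$,
and $\pi$ backwards. Together with the standard path of $\sigma_{ij}$, it
forms a loop of area $O(q^2)$.
\end{lemma}
\begin{proof}
Lemma \ref{transfer} gives a horizontal path $\rho$ of length $O(q)$ from
$m_{\{i,j\}}$ to $m$ whose vertices see $\{i,j\}$. Its copies at $X$ and at
$X\sigma_{ij}$ are joined by a vertical edge at every vertex, and so they
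bound a strip of $O(q)$ squares. Removing this strip from our loop leaves two
copies of the horizontal loop $\pi_{\{i,j\}}\,\rho\,\pi^{-1}$. It has length
$O(q)$, and Lemma \ref{horizontal} applies.
\end{proof}

\begin{lemma}\label{relator}
The standard loop of each relation (\ref{comm}) or (\ref{tri}) has area
$O(\log^2N)$.
\end{lemma}
\begin{proof}
The relation involves a set $I$ of at most four keys. Apply Lemma
\ref{standard} to each of its four letters, with $Q=Q_I$, $m=m_I$ and
$\pi=\pi_I$. The intermediate copies of $\pi_I$ cancel, and we are left with a
conjugate of a loop of four vertical edges at $m_I$.
\end{proof}

\subsection{The isoperimetric inequality for $T^*$}

\begin{proof}[Proof of Theorem \ref{main}]
Consider a loop of length $n$ in the Cayley graph of $T^*$, based at $r$.
Start with the two triangles adjacent to the marked edge. After each move, add
the triangle beyond the new marked edge if it is missing. We obtain a polygon
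$P$ with $N\le n+2$ triangles in which all the moves are supported. Root it at
any side. By Lemma \ref{local}, at a cost $O(n)$ we can replace our loop by a
loop $\lambda$ of length $O(n)$ in $\Gamma(r,P)$.

If $\lambda$ is horizontal, Lemma \ref{horizontal} applies. Otherwise let its
vertical edges lie at the marked triangulations $m_1,\dots,m_\ell$, in this
order, where $\ell=O(n)$. Since $\lambda$ is closed, their labels spell a word
$v$ which is trivial in $B_N$.

By Lemma \ref{transfer}, choose horizontal paths $\pi_k$ of length $O(n)$ from
$m_*$ to $m_k$. By Lemma \ref{standard} with $Q=P$, at a cost $O(n^2)$ we can
replace the $k$-th vertical edge by $\pi_k^{-1}$, followed by the standard
path of its label, followed by $\pi_k$. Between two consecutive standard paths
there is now a horizontal loop of length $O(n)$, which has area $O(n^2)$ by
Lemma \ref{horizontal}. Thus, at a total cost $O(n^3)$, we have replaced
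$\lambda$ by the standard loop of $v$.

By Theorem \ref{braid}, the word $v$ is freely equal to a product of at most
$N\ell^2=O(n^3)$ conjugates of relators and their inverses. Freely equal words
have standard paths which differ only by backtracking. By Lemma \ref{relator},
the standard loop of $v$ has area $O(n^3\log^2n)$. This proves the theorem for
$T^*$.

For $T^\sharp$, let $D_P$ be the union of the hexagons of $P$, with no collar.
In each hexagon, draw the ray from the side of the key to the puncture inside
the hexagon. Lemma \ref{coord} holds with the same proof. So does Lemma
\ref{local}, since the generators are supported in two adjacent hexagons. The
rest of the argument is unchanged.
\end{proof}

\begin{remark}
In Theorem \ref{braid}, the factor $N$ comes from Lemma \ref{ladder}. A
compression is only guaranteed to gain two units of Euler characteristic,
whereas we bound the lengths of the simple elements $u_t$ by $N$. We do not
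know whether the compressions can be chosen so that these lengths are bounded
on average, nor whether the factor $N$ can be removed by other means.
\end{remark}

{\small
\begin{thebibliography}{99}
\setlength{\parskip}{0pt}

\bibitem{AR} R.~M.~Adin and Y.~Roichman, \emph{On maximal chains in the
non-crossing partition lattice}, J. Combin. Theory Ser. A 125 (2014).

\bibitem{Be} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff},
Ast\'erisque 107--108 (1983), 87--161.

\bibitem{BKL} J.~Birman, K.~H.~Ko and S.~J.~Lee, \emph{A new approach to the
word and conjugacy problems in the braid groups}, Adv. Math. 139 (1998),
322--353.

\bibitem{BM} J.~Birman and W.~Menasco, \emph{Studying links via closed braids
V: the unlink}, Trans. Amer. Math. Soc. 329 (1992).

\bibitem{Br} M.~R.~Bridson, \emph{On the geometry of normal forms in discrete
groups}, Proc. London Math. Soc. 67 (1993).

\bibitem{De} P.~Dehornoy, \emph{Combinatorial distance between braid words},
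arXiv:0906.3814.

\bibitem{Dy} I.~A.~Dynnikov, \emph{Arc-presentations of links: monotonic
simplification}, Fund. Math. 190 (2006).

\bibitem{E} D.~B.~A.~Epstein, J.~W.~Cannon, D.~F.~Holt, S.~V.~F.~Levy,
M.~S.~Paterson and W.~P.~Thurston, \emph{Word processing in groups}, Jones and
Bartlett, 1992.

\bibitem{FK1} L.~Funar and C.~Kapoudjian, \emph{The braided Ptolemy-Thompson
group is finitely presented}, Geom. Topol. 12 (2008), 475--530;
arXiv:math/0506397.

\bibitem{FK2} L.~Funar and C.~Kapoudjian, \emph{The braided Ptolemy-Thompson
group is asynchronously combable}, Comment. Math. Helv. 86 (2011), 707--768.

\bibitem{GLU} A.~Genevois, A.~Lonjou and C.~Urech, \emph{Asymptotically rigid
mapping class groups I: Finiteness properties of braided Thompson's and
Houghton's groups}, arXiv:2010.07225.

\bibitem{Gu} V.~S.~Guba, \emph{The Dehn function of Richard Thompson's group
$F$ is quadratic}, Invent. Math. 163 (2006).

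\bibitem{HKN} J.~Hass, A.~Kalka and T.~Nowik, \emph{Complexity of relations in
the braid group}, arXiv:0906.0137.

\bibitem{He} J.~Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86,
Princeton University Press, 1976.

\bibitem{IW} T.~Ito and B.~Wiest, \emph{Lawrence-Krammer-Bigelow
representations and dual Garside length of braids}, arXiv:1201.0957.

\bibitem{Lo} A.~Lorrain, \emph{The Dehn function of Thompson's group $V$ is at
most sextic}, arXiv:2608.03813.

\bibitem{Mi} M.~Migliorini, \emph{Thompson's group $T$ has quadratic Dehn
function}, arXiv:2410.23088.

\bibitem{ST} M.~Scharlemann and A.~Thompson, \emph{Finding disjoint Seifert
surfaces}, Bull. London Math. Soc. 20 (1988).

\bibitem{STT} D.~D.~Sleator, R.~E.~Tarjan and W.~P.~Thurston, \emph{Rotation
distance, triangulations, and hyperbolic geometry}, J. Amer. Math. Soc. 1
(1988).

\bibitem{SW} Q.~F.~Stout and B.~L.~Warren, \emph{Tree rebalancing in optimal
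time and space}, Comm. ACM 29 (1986).

\end{thebibliography}
}
\end{document}
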